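\documentclass[11pt]{amsart}
\usepackage{amssymb, latexsym, amsmath, amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mbf}{\mathbf}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\no}{\noindent}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Rigidity of the metric induced by the Robin function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D \subset \mbf C^n$, $n > 1$, be a smoothly bounded pseudoconvex domain and $\La$ its Robin function. We prove that the K\"ahler metric with potential $\log(-\La)$, introduced by Levenberg and Yamaguchi, has constant scalar curvature only when $D$ is a Euclidean ball. It is in fact enough that, near $\pa D$, the scalar curvature be at most that of the ball. The analogues of Lu Qi-Keng's theorem and of Cheng's conjecture therefore hold for this metric, with no hypothesis of convexity, finite type or completeness. The proof expresses a weighted boundary integral of the first correction to the scalar curvature as a sum of squares. We also show that, on every such domain, the only affine maps preserving the metric are the similarities.
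\end{abstract}

\maketitle

\section{Introduction}

\no Let $D \subset \mbf C^n$, $n > 1$, be a bounded domain with $C^\infty$ boundary. Write $G(z,p)$ for its Green function with respect to the Euclidean Laplacian, normalised so that $G(z,p) - |z-p|^{2-2n}$ is harmonic in $z$. The value of this harmonic function at $z = p$ is the Robin function $\La(p)$. It is negative and real analytic, and it tends to $-\infty$ at the boundary \cite{Y}. Levenberg and Yamaguchi \cite{LY} proved that $\log(-\La)$ is strictly plurisubharmonic when $D$ is pseudoconvex. The K\"ahler metric
\[
g_{j\ov k} = \frac{\pa^2 \log(-\La)}{\pa z_j \pa \ov z_k}
\]
is called the $\La$-metric. We denote its scalar curvature by
\[
s = -g^{j\ov k}\,\pa_j\pa_{\ov k}\log\det(g_{l\ov m})
\]
and its holomorphic sectional curvature by $R(z,v)$. The latter is normalised so that $(1-|z|^2)^{-2}|dz|^2$ on the disc has curvature $-2$.

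\medskip

The basic example is the ball $B(0,a)$, where $-\La = a^{2n-2}(a^2-|z|^2)^{2-2n}$. Here the $\La$-metric is a multiple of the Bergman metric, $R = -1/(n-1)$, and $s$ equals
\[
s_0 = -\frac{n(n+1)}{2n-2}.
\]
Borah and Verma \cite{BV} studied how much of this survives on other domains. On strongly pseudoconvex domains they showed that the $\La$-metric is comparable to the Kobayashi metric, and that its curvature in the normal direction tends to $-1/(n-1)$ along inner normals. Borah \cite{B2} later allowed an arbitrary approach to the boundary. A counterpart of Lu Qi-Keng's theorem \cite{Lu} was also obtained in \cite[Theorem 1.7]{BV}: a \emph{strongly convex} domain whose $\La$-metric has constant negative \emph{holomorphic sectional} curvature is \emph{biholomorphic} to the ball. Our main result removes the convexity, replaces the curvature hypothesis by a one-sided bound on the scalar curvature, and identifies the domain itself.

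\begin{thm}\label{main}
For a smoothly bounded pseudoconvex domain $D \subset \mbf C^n$, $n>1$, the following are equivalent:
\begin{enumerate}
\item[(i)] $D$ is a Euclidean ball;
\item[(ii)] the $\La$-metric has constant holomorphic sectional curvature;
\item[(iii)] the $\La$-metric is K\"ahler--Einstein;
\item[(iv)] the $\La$-metric has constant scalar curvature;
\item[(v)] the $\La$-metric is extremal, that is, $g^{j\ov k}s_{\ov k}\,\pa_j$ is holomorphic;
\item[(vi)] $s \le s_0$ outside a compact subset of $D$.
\end{enumerate}
\end{thm}

\no For the Bergman metric of a strongly pseudoconvex domain, the statement that the Einstein condition characterises the ball up to biholomorphism is Cheng's conjecture. It was proved by Fu--Wong \cite{FW} and Nemirovski--Shafikov \cite{NS} for $n=2$, and by Huang--Xiao \cite{HX} in general. Weakly pseudoconvex domains and extremal Bergman metrics are the subject of the recent papers \cite{HHL} and \cite{EG}. The proofs of Cheng's conjecture show by a local computation that the boundary is spherical, and then uniformise. The argument here is global, and depends on an integral formula.

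\medskip

To state the formula we need some notation. Let $\de(z)$ be the distance from $z$ to $\pa D$, and for $z$ near $\pa D$ let $\pi(z)$ be the nearest boundary point. Put $\psi = -2\de$ in $D$ and $\psi = 2\de$ outside. Subscripts denote derivatives, Latin indices run from $1$ to $n$, Greek indices run from $1$ to $n-1$, and repeated upper and lower indices are summed. Near $\pa D$ the function $\psi$ is smooth and
\begin{equation}\label{eik}
\sum_j \psi_j\psi_{\ov j} = 1 .
\end{equation}
Call unitary coordinates \emph{adapted} at a point if $\psi_\al = 0$ and $\psi_n = 1$ there. At that point set
\[
L_{\al\ov\be} = \psi_{\al\ov\be}, \qquad Q_{\al\be} = \psi_{\al\be}, \qquad b_\al = \psi_{\al\ov n}, \qquad m = \psi_{n\ov n}, \qquad K = \det L .
\]
On $\pa D$, the first four quantities make up the second fundamental form, and $L$ is the Levi form. Let $M \subset \pa D$ be the set of strongly pseudoconvex points. It is open, and it is not empty because it contains any point of $\pa D$ farthest from the origin. Where $L>0$, let $(L^{\al\ov\be})$ be its inverse and put
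\[
\langle \xi,\eta\rangle = L^{\al\ov\be}\xi_\al\ov{\eta_\be}, \qquad \|\xi\|^2 = \langle\xi,\xi\rangle, \qquad \|Q\|^2 = \sum_\ga L^{\al\ov\be}Q_{\al\ga}\ov{Q_{\be\ga}} .
\]
When $\xi$ and $\eta$ are $(1,0)$-forms, only their first $n-1$ components enter these expressions.

\begin{thm}\label{asym}
Let $D$ be smoothly bounded and pseudoconvex. There is a smooth function $\sigma$ on $M$ such that
\[
R(z,v) = -\frac1{n-1} + O(\de^{1/2}), \qquad s(z) = s_0 + \frac{\sigma(\pi(z))}{n-1}\,\de + O(\de^{3/2})
\]
near each point of $M$, uniformly in $v \ne 0$.
\end{thm}

\no The first assertion covers the tangential directions, which were left open in \cite{BV}. As explained there, bounds in which every derivative of $\La$ costs a factor $\de^{-1}$ are too weak for this purpose. We show that derivatives along the boundary cost nothing. The function $\sigma$ is given explicitly in \eqref{sigma}. It involves four derivatives of the boundary, and its weighted mean is controlled as follows.

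\begin{thm}\label{mass}
Let $D$ be smoothly bounded and pseudoconvex. Then
\begin{equation}\label{massf}
\begin{split}
\int_M \sigma K^{2n}\,dS = \frac{1}{2n-1}\int_M \Big( &(n-1)^2\|Q\|^2 \\
&+ \big\|(2n-1)\,\pa\log K + (n-1)\,b\big\|^2\Big)K^{2n}\,dS ,
\end{split}
\end{equation}
and both integrands are bounded. The right side vanishes if and only if $D$ is a Euclidean ball.
\end{thm}

\no Thus every domain other than a ball has a boundary point near which $s > s_0$. The weight $K^{2n}$ has two roles. It makes the remaining gradient terms a perfect square, and it vanishes fast enough at weakly pseudoconvex points that nothing need be known about the metric near them. Proving rigidity by writing a divergence as a sum of squares goes back to Obata, and in CR geometry to Jerison and Lee \cite{JL}.

\medskip

Theorem \ref{main} also bears on the question, raised in \cite{BV}, of whether the $\La$-metric is biholomorphically invariant. It is remarked in \cite{B3} that in general it is not. We can now say exactly when it agrees with one of the classical invariant metrics.

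\begin{cor}\label{inv}
Let $D$ be a smoothly bounded strongly pseudoconvex domain. Its $\La$-metric is a constant multiple of the Bergman, the Carath\'eodory, the Kobayashi or the Cheng--Yau metric if and only if $D$ is a Euclidean ball.
\end{cor}

\no By \cite[Lemma 5.1]{BV}, the $\La$-metric is preserved by the similarities $z \mapsto cUz + a$, where $c \neq 0$ and $U$ is unitary. Among affine maps the converse holds on each individual domain.

\begin{thm}\label{affine}
Let $D$ be smoothly bounded and pseudoconvex, and let $f$ be a complex affine automorphism of $\mbf C^n$. If $f : D \to f(D)$ is an isometry of the $\La$-metrics, then $f$ is a similarity.
\end{thm}

\section{Boundary behaviour of $\La$}

\no Pseudoconvexity is not used in this section. Put $N = 2n \geq 4$ and $u(x,y) = |x-y|^{2-N} - G(x,y)$. The function $u$ is smooth on $\ov D\times D$, is harmonic in $x$, and equals $|x-y|^{2-N}$ for $x\in\pa D$. Also $u(y,y) = -\La(y)$.

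Fix $\de_0>0$ so small that $\pi$ is smooth on $\{\de \le 4\de_0\}$ and $\pa D$ has an exterior tangent ball of radius $4\de_0$ at every point. Given $y \in D$ with $\de = \de(y) < \de_0$, let $y^* = 2\pi(y) - y$ and $\ell(x) = |x-y^*|$. Then $\ell\ge\de$ on $\ov D$, and $\ell/3 \le |x-y| \le 3\ell$ on $\pa D$. Our barriers will be powers of $\ell$, for which
\begin{equation}\label{barrier}
\Delta \ell^{-a} = -a(N-2-a)\,\ell^{-a-2}.
\end{equation}
Implied constants below do not depend on $x$ or $y$.

Let $H = \Delta\psi/(4n-2)$. On $\pa D$ this is the average of the principal curvatures, and it equals $1$ on the unit sphere. The two leading terms in the next lemma are known; see Bandle and Flucher \cite{BF}. We give a proof because the size of the remainder matters.

\begin{lem}\label{two}
$-\La = (2\de)^{2-N}\big(1 + (n-1)H\de + O(\de^2)\big)$.
\end{lem}

\begin{proof}
Choose orthonormal real coordinates $x = (x',x_N)$ with $\pi(y) = 0$ and $y = \de e_N$. Near $0$ the boundary is a graph $x_N = q(x') + O(|x'|^3)$. Here $q = q_0 + \frac12 H(0)|x'|^2$, and $q_0$ is a trace-free quadratic form. Define
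\[
v(x) = N q_0(x')\int_\de^{2\de_0}\frac{t\,dt}{|x+te_N|^{N+2}} + \frac{H(0)}2\Big(\ell^{2-N} - \de(x_N+\de)\ell^{-N}\Big).
\]
This function is harmonic off the segment $\{-te_N : \de\le t\le 2\de_0\}$, because $q_0(x')|x|^{-N-2}$ is the Kelvin transform of a harmonic polynomial. Evaluating the integral gives $v = q\,\ell^{-N} + O(1)$ on $\{x_N = 0\}$.

Outside the exterior tangent ball at $0$, and in particular on $\ov D$, we have $x_N \ge -|x|^2/(8\de_0)$. There
\[
|x+te_N|^2 \ge \tfrac12|x|^2 + t^2 \qquad (0\le t\le 2\de_0).
\]
It follows that the gradients of $v$ and of $q\,\ell^{-N}$ are $O(\ell^{1-N})$ on this set. A point $x \in \pa D$ near $0$ has $|x_N| \lesssim \ell^2$, so comparison with $(x',0)$ yields
\[
v(x) = q(x')\,\ell^{-N} + O(\ell^{3-N}).
\]
For the same $x$, the identity $|x-y|^2 = \ell^2 - 4\de x_N$ gives
\[
|x-y|^{2-N} = \ell^{2-N} + 2(N-2)\,\de\, q(x')\,\ell^{-N} + O(\de\,\ell^{3-N}).
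\]
Hence
\[
u(x,y) - \ell^{2-N} - 2(N-2)\,\de\, v = O(\de\,\ell^{3-N})
\]
on $\pa D$ near $0$. The same bound holds on the rest of $\pa D$, where the left side is $O(\de)$. The left side is harmonic in $D$, and $\ell^{3-N}$ is superharmonic by \eqref{barrier}. So the bound holds throughout $D$. Now put $x=y$, where $\ell = 2\de$ and $v = \frac14H(0)(2\de)^{2-N}$, and use $H(y) = H(0)+O(\de)$.
\end{proof}

\begin{lem}\label{conormal}
If $V_1,\dots,V_k$ are smooth vector fields on $\mbf R^N$ tangent to $\pa D$, then $|V_1\cdots V_k\La| \lesssim \de^{2-N}$.
\end{lem}

\begin{proof}
Let $\mathcal V_i = V_i(x)\cdot\nabla_x + V_i(y)\cdot\nabla_y$ and $F = \mathcal V_1\cdots\mathcal V_k u$. Then $F(y,y) = -V_1\cdots V_k\La(y)$. So it suffices to prove, by induction on $k \geq 0$, that
\begin{equation}\label{ind}
|\nabla_x^l F(x,y)| \lesssim \de^{3-N}\ell^{-1-l} \qquad (x\in\ov D,\ l\ge0).
\end{equation}

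The fields $\mathcal V_i$ are tangent to $\pa D\times D$. On that set $F$ therefore agrees with $F^0 = \mathcal V_1\cdots\mathcal V_k|x-y|^{2-N}$. Since $V_i(x)-V_i(y)$ vanishes on the diagonal, $F^0$ is a finite sum of terms, each a smooth function times a function of $x-y$ that is homogeneous of degree $2-N$. Thus, for $x\in\pa D$,
\[
|\nabla_x^lF^0| \lesssim \ell^{2-N-l} \le \de^{3-N}\ell^{-1-l}.
\]

Next, $\Delta_xu=0$. The commutator of $\mathcal V_i$ with a differential operator in $x$ of order at most two is again such an operator. Hence $\Delta_xF$ is a finite sum of terms $P(x,\nabla_x)F'$, where $P$ has order at most two and $F'$ is formed like $F$ with fewer than $k$ factors. The sum is empty if $k=0$. By induction,
\[
|\nabla_x^l\Delta_xF| \lesssim \de^{3-N}\ell^{-3-l}.
\]
Since $\Delta\ell^{-1} = -(N-3)\ell^{-3}$ and $N \ge 4$, the maximum principle gives \eqref{ind} for $l=0$. For $l>0$, apply the Schauder estimates on $D\cap B(x,\ell(x)/2)$ after dilating by $1/\ell(x)$. The dilated boundaries are uniformly smooth, because $\ell$ is bounded above.
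\end{proof}

\no Use $(\pi,\log\de)\in\pa D\times(-\infty,\log\de_0)$ as coordinates on a collar in $D$, with a fixed finite atlas on $\pa D$. Call a smooth function on the collar \emph{negligible} if it and each of its derivatives in these coordinates is $O(\de^{3/2})$. For example, $\psi^2$ and $\psi^3\log(-\psi)$ are negligible, and they remain so when multiplied by functions smooth on $\ov D$. Define
\begin{equation}\label{rho}
\rho = \psi + \tfrac14H\psi^2 .
\end{equation}

\begin{prop}\label{pot}
We have
\[
\frac1{2n-2}\log(-\La) = -\log(-\rho) + E,
\]
where $E$ is negligible and $E = O(\de^2)$.
\end{prop}

\begin{proof}
The bound $E = O(\de^2)$ restates Lemma \ref{two}. The coordinate vector fields of $(\pi,\log\de)$ are smooth up to $\pa D$ and tangent to it. By Lemma \ref{conormal}, all derivatives of $\de^{N-2}\La$ in these coordinates are bounded. The same is true of $\rho/\de$. Both functions are bounded away from zero near $\pa D$, so all derivatives of $E$ are bounded. On coordinate cubes of fixed size, the interpolation inequality
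\[
\|E\|_{C^k} \lesssim \|E\|_{C^0}^{3/4}\,\|E\|_{C^{4k}}^{1/4}
\]
then gives $\|E\|_{C^k} = O(\de^{3/2})$.
\end{proof}

\section{Calculation of the curvature near a strongly pseudoconvex point}

\no For a smooth defining function $r$ of $D$, recall Fefferman's operator \cite{F2}
\[
J(r) = -\det\begin{pmatrix} r & r_{\ov k}\\ r_j & r_{j\ov k}\end{pmatrix}.
\]
It is positive near $M$, and the complex Hessian of $-\log(-r)$ has determinant $J(r)(-r)^{-n-1}$. For smooth defining functions, curvature asymptotics of the following kind go back to Klembeck \cite{Kl} and Cheng--Yau \cite{CY}. We need to allow a negligible error in the potential.

\begin{prop}\label{curv}
Let $r$ be a smooth defining function, let $E$ be negligible, and put $\varphi = -\log(-r)+E$. In $D$, near any point of $M$, the form $(\varphi_{j\ov k})$ is a K\"ahler metric with the following properties.
\begin{enumerate}
\item[(a)] Its holomorphic sectional curvatures are $-2+O(\de^{1/2})$.
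\item[(b)] Its scalar curvature is
\[
-n(n+1) - 2\de\, \Big(L^{\al\ov\be}\big(\log J(r)\big)_{\al\ov\be}\Big)(\pi(z)) + O(\de^{3/2}).
\]
\item[(c)] The gradient of its scalar curvature, taken in this metric, has Euclidean length $O(\de^{1/2})$.
\item[(d)] In adapted coordinates, $4\de^2\varphi_{n\ov n}\to1$ as $\de \to 0$.
\end{enumerate}
\end{prop}

\begin{proof}
Take adapted coordinates centred at a point $p\in D$ near the given boundary point. Put $\ep = 2\de(p)$ and $z = (\ep^{1/2}w',\ep w_n)$. All estimates in $w$ below hold in every $C^k$ norm, on a fixed small ball about $0$. By Taylor's formula,
\[
-\psi/\ep = P(w) + O(\ep^{1/2}),
\]
where
\[
P(w) = 1 - 2\re w_n - \re\sum Q_{\al\be}w_\al w_\be - \sum L_{\al\ov\be}w_\al\ov w_\be
\]
and $L,Q$ are evaluated at $p$. On a small enough ball, $-\psi/\ep$ lies between $1/2$ and $2$. So $\pi$ and $\log\de$ have bounded derivatives in $w$, and therefore $E = O(\ep^{3/2})$. Writing $\varphi_0 = -\log(-r)$, we obtain
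\begin{equation}\label{scale}
\varphi = \varphi_0 + O(\ep^{3/2}), \qquad \varphi_0 = \text{const} - \log P + O(\ep^{1/2}).
\end{equation}

The complex Hessian of $-\log P$ at $0$ is the block diagonal matrix with blocks $L$ and $1$. It is uniformly positive. This proves that $(\varphi_{j\ov k})$ is positive, and it also proves (d).

After the substitution $w_n \mapsto w_n + \frac12\sum Q_{\al\be}w_\al w_\be$, the function $-\log P$ is the standard potential of a Siegel domain. Its holomorphic sectional curvature is $-2$, and (a) follows from \eqref{scale}. The gradient of the scalar curvature has bounded components in the coordinates $w$, which gives (c).

By \eqref{scale}, the scalar curvatures defined by $\varphi$ and $\varphi_0$ differ by $O(\ep^{3/2})$. The determinant formula above shows that the second equals $-n(n+1)$ minus the trace of $\pa\ov\pa\log J(r)$ with respect to $\pa\ov\pa\varphi_0$. We compute this trace at $w=0$. The function $\log J(r)$ is smooth in $z$ up to the boundary. So its complex Hessian in $w$ has entries $\ep(\log J(r))_{\al\ov\be}$ in the first block, and entries $O(\ep^{3/2})$ elsewhere. The trace is therefore
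\[
\ep L^{\al\ov\be}(\log J(r))_{\al\ov\be} + O(\ep^{3/2}).
\]
Replacing $p$ by $\pi(p)$ in the coefficient changes this by $O(\ep^2)$, and (b) follows.
\end{proof}

\no {\it Proof of Theorem \ref{asym}:} By Proposition \ref{pot}, the $\La$-metric is $2n-2$ times a metric of the form just considered, with $r=\rho$. Multiplying a metric by a constant divides its curvatures by that constant. The theorem follows, with
\begin{equation}\label{sigma}
\sigma = -L^{\al\ov\be}\phi_{\al\ov\be}, \qquad\text{where } \phi = \log J(\rho).
\end{equation}
\qed

\section{An integral formula on the boundary}

\no All pointwise calculations are made in adapted coordinates. The outer normal derivative is then $\pa_\nu = \pa_n+\pa_{\ov n}$, and $\pa_\nu\psi = 2$. Coordinates adapted at a boundary point remain adapted along its normal line. The definition of $H$ reads
\begin{equation}\label{H}
(2n-1)H = 2(\tr L+m).
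\end{equation}
Differentiating \eqref{eik} once gives
\begin{equation}\label{eik1}
\psi_{\al n} = -b_\al, \qquad \psi_{nn} = -m .
\end{equation}
Differentiating it with respect to $z_\al$ and $\ov z_\be$ gives
\begin{equation}\label{eik2}
\pa_\nu\psi_{\al\ov\be} = -\sum_\ga L_{\al\ov\ga}L_{\ga\ov\be} - \sum_\ga Q_{\al\ga}\ov{Q_{\be\ga}} - 2b_\al\ov{b_\be}.
\end{equation}
Contracting with $L^{\al\ov\be}$, we find on $M$
\begin{equation}\label{dK}
\pa_\nu\log K = L^{\al\ov\be}\pa_\nu\psi_{\al\ov\be} = -\tr L - \|Q\|^2 - 2\|b\|^2 .
\end{equation}
It is convenient to write $\Theta = \tr L - 2(n-1)m$.

\begin{lem}\label{normal}
We have $J(\rho) = K$ on $\pa D$, and on $M$
\[
\pa_\nu\phi = \frac{\Theta}{2n-1} - \|Q\|^2 .
\]
\end{lem}

\begin{proof}
At a point near $\pa D$, \eqref{rho} gives
\begin{equation}\label{rhoder}
\begin{gathered}
\rho_\al = O(\psi^2), \qquad \rho_n = 1+\tfrac12H\psi + O(\psi^2),\\
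\rho_{\al\ov\be} = (1+\tfrac12H\psi)L_{\al\ov\be}+O(\psi^2),\\
\rho_{\al\ov n} = b_\al + O(\psi), \qquad \rho_{n\ov n} = m + \tfrac12H + O(\psi).
\end{gathered}
\end{equation}
Expanding the determinant, we get
\[
J(\rho) = (1+\tfrac12H\psi)^{n+1}K - \psi\det(\rho_{j\ov k}) + O(\psi^2).
\]
This proves the first claim. On $M$ we have $\det(\rho_{j\ov k}) = K(m+\frac12H-\|b\|^2)$. Therefore
\[
\pa_\nu\phi = \pa_\nu\log K + nH - 2m + 2\|b\|^2 = nH - \tr L - 2m - \|Q\|^2,
\]
by \eqref{dK}. Now substitute \eqref{H}.
\end{proof}

\no The next lemma is the divergence theorem of pseudohermitian geometry, written in ambient coordinates; compare \cite{GL}. Let $\theta = -i\pa\psi$ and $\om = d\theta = i\pa\ov\pa\psi$. On $\pa D$ the form $\theta$ is real, and $\theta\wedge\om^{n-1} = 2^{n-1}(n-1)!\,K\,dS$. For a smooth $(1,0)$-form $\eta = \sum\eta_jdz_j$ defined near a point of $M$, put
\[
\mathcal D\eta = L^{\al\ov\be}\pa_{\ov\be}\eta_\al - (n-1)\big(\eta_n - \langle\eta,b\rangle\big).
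\]
For a real function $w$,
\begin{equation}\label{leib}
\mathcal D(w\eta) = w\,\mathcal D\eta + \langle\eta,\pa w\rangle .
\end{equation}

\begin{lem}\label{stokes}
On $M$,
\[
(n-1)\,d(\eta\wedge\theta\wedge\om^{n-2}) = i\,(\mathcal D\eta)\,\theta\wedge\om^{n-1}.
\]
\end{lem}

\begin{proof}
We have $d(\eta\wedge\theta\wedge\om^{n-2}) = d\eta\wedge\theta\wedge\om^{n-2} - \eta\wedge\om^{n-1}$. Only the $(1,1)$-part of $d\eta$ on the complex tangent space contributes to the first term, so
\[
(n-1)\,d\eta\wedge\theta\wedge\om^{n-2} = i\,L^{\al\ov\be}\pa_{\ov\be}\eta_\al\;\theta\wedge\om^{n-1}.
\]
For the second term, let $\xi = \pa_n - L^{\al\ov\be}\ov{b_\be}\,\pa_\al$ and $T = i(\xi-\ov\xi)$. Then $T$ is tangent to $M$ and $\theta(T)=1$. Since $\xi^j\psi_{j\ov\be}=0$, the contraction of $\om$ with $T$ vanishes on $M$. Hence
\[
\eta\wedge\om^{n-1} = \eta(T)\,\theta\wedge\om^{n-1} = i\big(\eta_n - \langle\eta,b\rangle\big)\,\theta\wedge\om^{n-1}. \qedhere
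\]
\end{proof}

\no The term $\Theta$ in Lemma \ref{normal} has no sign. It will be removed with the help of the $(1,0)$-form $\kappa$ with components
\[
\kappa_j = \sum_k\psi_{j\ov k}\psi_k .
\]
This form is smooth near all of $\pa D$ and does not depend on the choice of unitary coordinates. In adapted coordinates, $\kappa_\al = b_\al$, $\kappa_n = m$, and
\begin{equation}\label{dkappa}
\pa_{\ov\be}\kappa_\al = \psi_{\al\ov\be\ov n} + \sum_\ga L_{\al\ov\ga}L_{\ga\ov\be} + b_\al\ov{b_\be}.
\end{equation}

\begin{prop}\label{div}
Let $\eta = (2n-1)\,\pa\phi + (n-1)\,\kappa$. Then on $M$
\[
\re\mathcal D\big(J(\rho)^{2n-1}\eta\big) = K^{2n-1}\Big(-(2n-1)\sigma + (n-1)^2\|Q\|^2 + \|\eta\|^2\Big).
\]
\end{prop}

\begin{proof}
We have $\re\phi_n = \frac12\pa_\nu\phi$. By \eqref{sigma} and Lemma \ref{normal},
\[
\re\mathcal D(\pa\phi) = -\sigma - \frac{n-1}{2}\Big(\frac{\Theta}{2n-1} - \|Q\|^2\Big) + (n-1)\re\langle\pa\phi,b\rangle .
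\]
The Hermitian part of the matrix $(\psi_{\al\ov\be\ov n})$ is $\frac12(\pa_\nu\psi_{\al\ov\be})$. So \eqref{dK} and \eqref{dkappa} give
\[
\re\big(L^{\al\ov\be}\pa_{\ov\be}\kappa_\al\big) = \tfrac12\big(\tr L-\|Q\|^2\big),
\]
and hence
\[
\re\mathcal D\kappa = \tfrac12\big(\Theta - \|Q\|^2\big) + (n-1)\|b\|^2 .
\]
In the combination defining $\eta$ the terms in $\Theta$ cancel, and we are left with
\[
\re\mathcal D\eta = -(2n-1)\sigma + (n-1)^2\|Q\|^2 + (n-1)\re\langle\eta,b\rangle .
\]
Now apply \eqref{leib} with $w = J(\rho)^{2n-1} = e^{(2n-1)\phi}$. After division by $w$, this adds $(2n-1)\re\langle\eta,\pa\phi\rangle$ to the right side. The proposition follows, since
\[
\re\big\langle\eta,\ (n-1)b + (2n-1)\pa\phi\big\rangle = \|\eta\|^2. \qedhere
\]
\end{proof}

\no {\it Proof of \eqref{massf}:} Write $J = J(\rho)$. The form
\[
\tilde\eta = J^{2n-1}\eta = (2n-1)J^{2n-2}\,\pa J + (n-1)J^{2n-1}\kappa
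\]
is smooth near all of $\pa D$. Since $D$ is pseudoconvex, $J = K = 0$ on $\pa D\setminus M$. As $2n-2\ge2$, both $\tilde\eta$ and $d\tilde\eta$ vanish at those points. Stokes' theorem for $\tilde\eta\wedge\theta\wedge\om^{n-2}$ on $\pa D$, together with Lemma \ref{stokes}, gives
\[
\int_M (\mathcal D\tilde\eta)\,K\,dS = 0 .
\]
The matrix $KL^{-1}$ is bounded on $M$, being the adjugate of $L$. Therefore $K^3\sigma$, $K\|Q\|^2$ and $K^3\|\eta\|^2$ are bounded on $M$. Since $2n \geq 4$, so are the integrands in \eqref{massf}.

Finally, $\phi = \log K$ on $M$, so $\eta_\al = (2n-1)\pa_\al\log K + (n-1)b_\al$. Taking the real part of the last integral and using Proposition \ref{div}, we obtain \eqref{massf}. \qed

\begin{rem}
With the weight $J^\tau$ in place of $J^{2n-1}$, the term $\|\eta\|^2$ becomes $\re\langle\eta,(n-1)b+\tau\,\pa\phi\rangle$. As a quadratic form in $b$ and $\pa\phi$, this is semidefinite only for $\tau = 2n-1$.
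\end{rem}

\section{Domains with constant scalar curvature}

\no On a sphere, $Q=0$, $b=0$ and $K$ is constant. The following converse completes the proof of Theorem \ref{mass}. The condition $Q=0$ by itself is known to describe Hermitian quadrics (see Bolt \cite{Bo}), but we shall not need this.

\begin{prop}\label{eq}
Let $D$ be smoothly bounded and pseudoconvex. Suppose that on $M$
\[
Q=0 \qquad\text{and}\qquad (2n-1)\pa_\al\log K + (n-1)b_\al = 0 .
\]
Then $D$ is a Euclidean ball.
\end{prop}

\begin{proof}
Fix coordinates adapted at $\zeta\in M$. Near $\zeta$, the fields $Z_\al = \pa_\al - (\psi_\al/\psi_n)\pa_n$ span the complex tangent spaces. The hypothesis $Q=0$ says that $\psi_{jk}Z_\al^jZ_\ga^k = 0$ on $M$. Apply $\ov Z_\be$ at $\zeta$ and use \eqref{eik1}. This gives
\begin{equation}\label{cod}
\psi_{\al\ga\ov\be} = -L_{\al\ov\be}b_\ga - L_{\ga\ov\be}b_\al .
\end{equation}

The Gram determinant of the $Z_\al$ is $|\psi_n|^{-2}$, so
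\[
K = |\psi_n|^2\det\big(\psi_{j\ov k}Z_\al^j\ov{Z_\be^k}\big).
\]
The factor $|\psi_n|^2 = 1-\sum|\psi_\al|^2$ has a critical point at $\zeta$. Differentiating at $\zeta$, and using $Q=0$ and \eqref{cod}, we get
\[
\pa_\ga\log K = L^{\al\ov\be}\big(\psi_{\al\ov\be\ga} - L_{\ga\ov\be}b_\al\big) = -(n+1)b_\ga .
\]
The second hypothesis now reads $-2n^2b_\ga = 0$. Thus $b=0$ on $M$.

It follows that $\kappa_j = m\psi_j$ on $M$, in any unitary coordinates. Applying $\ov Z_\be$ at $\zeta$ gives $\pa_{\ov\be}\kappa_\al = mL_{\al\ov\be}$. On the other hand, by \eqref{eik2} and \eqref{dkappa}, the Hermitian part of $(\pa_{\ov\be}\kappa_\al)$ is $\frac12L^2$. Hence $L^2 = 2mL$, and since $L>0$ we have $L = 2mI$.

Together with $Q=0$, $b=0$ and $\psi_{nn}=-m$, this shows that the real Hessian of $\psi$ takes the value $4m|X|^2$ on each vector $X$ tangent to $M$. So $M$ is totally umbilic, and every component $M_0$ of $M$ is an open subset of a sphere.

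The continuous function $K$ is a positive constant on $M_0$, so $M_0$ is closed in $\pa D$. Being compact, $M_0$ is the whole sphere. Let $B$ be the ball that it bounds. Since $L>0$ and $D$ is connected, $D\subset B$, and $B\setminus D$ is a compact subset of $B$. By Hartogs' theorem, every holomorphic function on $D$ extends to $B$. As $D$ is pseudoconvex, $D=B$.
\end{proof}

\no {\it Proof of Theorem \ref{main}:} The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv)$\Rightarrow$(v) are clear.

Assume (v). By Proposition \ref{curv}(c), the holomorphic vector field $g^{j\ov k}s_{\ov k}\pa_j$ tends to zero on the non-empty open subset $M$ of $\pa D$. Extending its components by zero across $M$ and applying Rad\'o's theorem, we see that it vanishes identically. So $s$ is constant, and the constant is $s_0$ by Theorem \ref{asym}. This gives (vi).

Assume (vi). Theorem \ref{asym} gives $\sigma\le0$ on $M$. The right side of \eqref{massf} is non-negative, so it must vanish. By Proposition \ref{eq}, $D$ is a Euclidean ball. \qed

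\begin{rem}\label{weak}
The last step used only that $s\le s_0+o(\de)$ along the inner normal at each point of $M$. This cannot be relaxed to $s\le s_0+O(\de)$, which by Theorem \ref{asym} holds on every strongly pseudoconvex domain.
\end{rem}

\section{Comparison with invariant metrics}

\no {\it Proof of Corollary \ref{inv}:} On a ball all five metrics are proportional. For the converse we take the four invariant metrics in turn.

The Cheng--Yau metric is Einstein, so Theorem \ref{main} applies directly.

Suppose that the Kobayashi metric is a multiple of the $\La$-metric. Gaussier and Zimmer \cite{GZ} proved that a bounded strongly pseudoconvex domain with $C^2$ boundary whose Kobayashi metric is K\"ahler is covered by the ball. Holomorphic coverings are local isometries of the Kobayashi metric. So the curvature is constant, and Theorem \ref{main} applies.

Suppose that the Carath\'eodory metric is a multiple of the $\La$-metric. By Graham \cite{G}, the Carath\'eodory length of the unit normal is asymptotic to $1/(2\de)$. Comparison with Proposition \ref{curv}(d) shows that the square of the Carath\'eodory metric is $g/(2n-2)$. A Carath\'eodory metric of class $C^2$ has holomorphic curvature at most that of the disc \cite{W}. Hence $R\le-1/(n-1)$. Since $s$ is $n(n+1)/2$ times the mean of $R$ over all directions, $s\le s_0$, and Theorem \ref{main} applies.

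Finally, let $r$ be a smooth defining function with $J(r) = 1+O(r^{n+1})$, as constructed in \cite{F2}. By \cite{F1} and \cite{Gr}, the Bergman kernel on the diagonal has the form $A_1(-r)^{-n-1} + A_2\log(-r)$ near $\pa D$, with $A_1,A_2\in C^\infty(\ov D)$ and $A_1 = n!/\pi^n + O(r^2)$. Up to a constant factor, the Bergman metric therefore has the potential $-\log(-r)+E$ with $E$ negligible. By Proposition \ref{curv}(b), its scalar curvature is a constant plus $O(\de^{3/2})$. If the $\La$-metric is proportional to it, then $\sigma=0$, and $D$ is a ball by Theorem \ref{mass}. \qed

\medskip

\no {\it Proof of Theorem \ref{affine}:} Pull back the Euclidean inner product on covectors by $f$. This gives a constant positive Hermitian matrix $B^{j\ov k}$, and we must show that $B$ is scalar. Dilations preserve the $\La$-metric, so we may assume that the least eigenvalue of $B$ is $1$. Write $B = I+C$ with $C\ge0$.

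Let $\tilde\rho$ be the pull-back by $f$ of the function \eqref{rho} associated with $f(D)$. Since $f$ is an isometry, the function
\[
h = \frac1{2n-2}\log\frac{\La_D}{\La_{f(D)}\circ f}
\]
is pluriharmonic on $D$. By Proposition \ref{pot}, $h = \log(\tilde\rho/\rho)+O(\de^2)$. So $h$ is harmonic with smooth boundary values, and is therefore smooth on $\ov D$. Consequently $\tilde\rho = e^h\rho+O(\psi^3)$, with a smooth remainder.

For a constant Hermitian matrix $A$, put
\[
S_A(r) = nA^{j\ov k}r_jr_{\ov k} - rA^{j\ov k}r_{j\ov k}.
\]
By \eqref{H} and \eqref{rhoder}, $S_I(\rho) = n+O(\psi^2)$. The same identity on $f(D)$ says that $S_B(\tilde\rho) = n+O(\psi^2)$. In terms of $h$, this is
\begin{equation}\label{SB}
e^{2h}\Big(n + S_C(\rho) + (2n-2)\,\rho\,\re\big(B^{j\ov k}h_j\rho_{\ov k}\big)\Big) = n+O(\psi^2).
\end{equation}
In particular, the function
\[
U = 2h+\log\big(1+C^{j\ov k}\psi_j\psi_{\ov k}\big)
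\]
vanishes on $\pa D$. Hence $h\le0$ on $\pa D$, and so on $\ov D$.

The Gauss map of $\pa D$ is onto the unit sphere. So there is a point $\zeta\in\pa D$ at which $\pa\psi$ lies in the kernel of $C$, and then $h(\zeta)=0$. Choose coordinates adapted at $\zeta$ in which $L$ is diagonal, with entries $\lambda_\al\ge0$. In these coordinates $C^{j\ov n}=0$.

Suppose that $h$ is not identically zero. By Hopf's lemma, $\mu = \pa_\nu h(\zeta)>0$. Along the normal line at $\zeta$ we have, modulo $O(\psi^2)$,
\[
e^{2h} = 1+\mu\psi, \qquad S_C(\rho) = -\psi\sum_\al C^{\al\ov\al}\lambda_\al, \qquad \rho\,\re\big(B^{j\ov k}h_j\rho_{\ov k}\big) = \tfrac12\mu\psi .
\]
The terms of first order in \eqref{SB} therefore give
\begin{equation}\label{mu}
(2n-1)\mu = \sum_\al C^{\al\ov\al}\lambda_\al .
\end{equation}

On the other hand, $U = \chi\psi$ with $\chi$ smooth, and $\chi(\zeta) = \frac12\pa_\nu U(\zeta) = \mu$. Thus $U_{\al\ov\al}(\zeta) = \mu\lambda_\al$. Computing this derivative from the definition of $U$, and using $h_{\al\ov\al}=0$, we find for each fixed $\al$
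\[
\mu\lambda_\al = C^{\al\ov\al}\lambda_\al^2 + C^{\be\ov\ga}Q_{\be\al}\ov{Q_{\ga\al}} \ \ge\ C^{\al\ov\al}\lambda_\al^2 .
\]
So $C^{\al\ov\al}\lambda_\al\le\mu$, and this is also true when $\lambda_\al=0$. Then \eqref{mu} gives $(2n-1)\mu\le(n-1)\mu$, a contradiction.

Hence $h\equiv0$, and $C^{j\ov k}\psi_j\psi_{\ov k}=0$ on $\pa D$. Since the Gauss map is onto, $C=0$. \qed

\section{Concluding remarks}

\no Theorem \ref{main} describes the $\La$-metric on biholomorphic images of the ball. If such an image $D$ is smoothly bounded but is not itself a Euclidean ball, then $s$ is not constant. So no biholomorphism from the ball onto $D$ is an isometry, and the $\La$-metric of $D$ is not even invariant under the automorphisms of $D$.

\medskip

It is natural to ask whether every holomorphic isometry between the $\La$-metrics of two smoothly bounded pseudoconvex domains is a similarity, unless both domains are balls. Theorems \ref{main} and \ref{affine} confirm this when one of the domains is a ball, and when the map is affine. By Cartan's linearity theorem, the second case includes origin-preserving maps between circular domains that contain the origin. We have not been able to decide the general case.

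\medskip

Finally, the only property of $\La$ used to prove that (vi) implies (i) is Proposition \ref{pot}. The same rigidity therefore holds for any K\"ahler metric whose potential agrees with $-(2n-2)\log(-\rho)$ up to a negligible function.

\end{document}
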